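\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Monotone Sobolev extensions in metric surfaces via Besicovitch's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the monotone Sobolev extension theorem of Meier, Vikman and Wenger for metric surfaces of locally finite Hausdorff 2-measure. It uses neither the uniformization of metric surfaces nor the solution of Plateau's problem. The main step is to cut a metric disc into small cells whose squared perimeters have bounded sum.
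\end{abstract}

\maketitle

\section{Introduction}

A smooth Riemannian disc has a conformal parametrization by the closed unit disc $\overline D$, whose energy equals the area of the disc. A disc with an arbitrary metric of finite area may have no homeomorphic parametrization of finite energy, see \cite[Example 3.4]{MVW}. One therefore allows monotone maps, that is, continuous maps with connected fibers. This note gives a direct construction of monotone parametrizations with finite energy and prescribed boundary values.

\subsection{Main results}
By a metric surface we mean a complete metric space homeomorphic to a surface, with or without boundary. Its metric need not be a length metric, and subsets carry the restricted metric. Our aim is a new proof of the main theorem of Meier, Vikman and Wenger \cite[Theorem 1.1]{MVW}.

\begin{thm}\label{thm:main}
Suppose that $X$ is a metric surface of locally finite Hausdorff 2-measure and that $\Omega\subset X$ is a Jordan domain whose boundary has finite length. Then each monotone $\gamma\in W^{1,2}(S^1,\partial\Omega)$ has a monotone extension $u\in W^{1,2}(\overline D,\overline\Omega)$. It can be chosen so that
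\[
E_+^2(u)\le C\bigl(\hm^2(\Omega)+E_+^2(\gamma)\bigr),
\]
where $C$ is a universal constant.
\end{thm}

Here $E_+^2$ is the Reshetnyak energy, recalled in Section~\ref{sec:prelim}. The energy bound is a by-product of the construction.

The proof in \cite{MVW} attaches a collar to $\overline\Omega$, takes a weakly quasiconformal parametrization of the resulting disc, and corrects its boundary values. Most of the difficulty lies in the existence of that parametrization. For locally geodesic $X$ it comes from the existence and regularity theory for Plateau's problem in metric spaces \cite{LW17,LW20,MW}. For general $X$ it comes from the uniformization theorem of Ntalampekos and Romney \cite{NR22}. That theorem rests in turn on an extension of the Creutz--Romney triangulation theorem \cite{CR} to non-length metrics, on biLipschitz embeddings of metric triangles, and on an area estimate for such triangles.

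We use none of these results. Their place is taken by the following statement, in which a subdivision is obtained by cutting finitely many times along rectifiable crosscuts.

\begin{thm}\label{thm:subdivision}
Let $Z$ be a metric space homeomorphic to $\overline D$ with $\hm^2(Z)<\infty$ and $\ell(\partial Z)<\infty$. For every $\eps>0$ there is a subdivision $\cQ$ of $Z$ such that $\ell(\partial Q)\le\eps$ for all $Q\in\cQ$ and
\[
\sum_{Q\in\cQ}\ell(\partial Q)^2\le 2500\,\hm^2(Z)+\eps^2 .
\]
\end{thm}

The idea is that a cell whose squared perimeter is much larger than its area has a shortcut, by Besicovitch's inequality, and cutting along it lowers the sum of the squared perimeters by a definite factor. To deduce Theorem~\ref{thm:main}, we replace each cell by a Euclidean square of the same perimeter, parametrize the resulting polyhedral disc conformally, and let $\eps\to0$. Apart from textbook topology and analysis, the only input is the classical uniformization theorem. In particular, we need no geodesic triangulations, coarea inequality, modulus of curve families or metric differentiability. The argument makes no claim about quasiconformality or sharp constants, which the methods of \cite{MW,NR22} do provide.

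Several ingredients have been used before. Liokumovich, Nabutovsky and Rotman \cite[Section 2]{LNR} repeatedly cut Riemannian discs of large perimeter by means of Besicovitch's inequality \cite{Bes}; see also Papasoglu \cite{Pap}. Replacing cells by polyhedral ones, uniformizing and passing to a limit is the scheme of Ntalampekos and Romney \cite{NR21,NR22}. The collar and the final straight line homotopy are taken from \cite{MVW}, where the collar is credited to \cite{Sta,Cre}. The contribution of this note is the observation that the cutting procedure gives Theorem~\ref{thm:subdivision} for an arbitrary metric, and that this is all the geometry needed for Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} fixes the terminology and states the classical results we use. We prove Theorem~\ref{thm:subdivision} in Section~\ref{sec:subdivision} and Theorem~\ref{thm:main} in Section~\ref{sec:extension}.

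\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}
We write $D$ for the open unit disc, $S^1$ for its boundary and $\ell$ for length. The Hausdorff measure $\hm^2$ is defined by the sums $\frac{\pi}{4}\sum_i(\diam U_i)^2$. The length of an arc or a Jordan curve equals its $\hm^1$-measure, and rectifiable curves are $\hm^2$-null. A path with distinct endpoints contains an arc with the same endpoints and no greater length. The letter $C$ denotes universal constants.

A \emph{metric disc} is a metric space $Z$ homeomorphic to $\overline D$, and $\partial Z$ is its boundary circle. As in the proof in \cite{MVW}, the closure of a Jordan domain $\Omega$ is understood to be a metric disc with boundary circle $\partial\Omega$.\footnote{If one asks only that $\Omega$ be an open disc and $\partial\Omega$ a Jordan curve, this is automatic except for the complement of a one-sided curve in a projective plane. That case must be excluded, since the curve is not contractible.}

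We regard a metric disc as a subset of $\ell^\infty$ by an isometric embedding. Recall that an $L$-Lipschitz map from a subset of a metric space to $\ell^\infty$ has an $L$-Lipschitz extension to the whole space, by McShane's formula in each coordinate.

We use the Poincar\'e--Miranda theorem \cite{Kul} in the following form. Suppose that $F=(F_1,F_2)\colon[0,1]^2\to\R^2$ is continuous, that $F_1=0$ on the left side and $F_1\ge a$ on the right side, and that $F_2=0$ on the bottom and $F_2\ge b$ on the top. Then the image of $F$ contains $[0,a]\times[0,b]$.

\subsection{Cells and subdivisions}
A \emph{cell} is a metric disc with rectifiable boundary circle. A \emph{crosscut} of a cell $Q$ is an arc in $Q$ that meets $\partial Q$ exactly in its two endpoints. By the Jordan--Schoenflies theorem, a rectifiable crosscut $\sigma$ splits $Q$ into two cells with intersection $\sigma$. Each is bounded by $\sigma$ and one of the two arcs of $\partial Q$ between the endpoints of $\sigma$. We say that $\sigma$ \emph{separates} two subsets of $Q\setminus\sigma$ if one lies in the first of these cells and the other in the second.

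A \emph{subdivision} of $Q$ is a family of cells obtained from $\{Q\}$ by finitely many successive splittings. The boundaries of its cells form a finite graph of finite length, so the $\hm^2$-measures of the cells add up to $\hm^2(Q)$.

Finitely many rectifiable crosscuts of $Q$ that are disjoint except for endpoints determine a subdivision, by cutting along one after another. The perimeters of its cells add up to $\ell(\partial Q)$ plus twice the total length of the crosscuts. No cell meets both of two sets that are separated by one of the crosscuts.

\subsection{Metric space valued Sobolev maps}
We follow Reshetnyak's definition \cite{Res}, as in \cite{MVW}, and need it only for continuous maps into a compact metric space $Z$. Let $M$ be $\overline D$ or $S^1$. A continuous map $u\colon M\to Z$ lies in $W^{1,2}(M,Z)$ if each function
\[
u_x=d(x,u(\cdot)),\qquad x\in Z,
\]
is of class $W^{1,2}$ on $M\setminus\partial M$, and if there is $\rho\in L^2(M)$ such that $|\nabla u_x|\le\rho$ almost everywhere for each $x$. The infimum of $\int_M\rho^2$ over such $\rho$ is the energy $E_+^2(u)$.

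\subsection{Limits of homeomorphisms}
For a metric disc $Z$, let $\cM(Z)$ be the closure, in the uniform distance, of the set of homeomorphisms $\overline D\to Z$. We recall two standard facts with their proofs.

\begin{lem}\label{lem:limits}
Every $h\in\cM(Z)$ is monotone. Moreover, there is a non-decreasing function $\omega$, depending only on $Z$, with $\omega(t)\to0$ as $t\to0$, such that
\begin{equation}\label{eq:omega}
\diam h(W)\le\omega\bigl(\diam h(\partial W)\bigr)
\end{equation}
for every $h\in\cM(Z)$ and every closed Jordan region $W\subset\overline D$.
\end{lem}

\begin{proof}
A homeomorphism between $Z$ and $\overline D$ is uniformly continuous in both directions, so we may assume that $Z=\overline D$. A Jordan region in the plane has the same diameter as its boundary. Hence \eqref{eq:omega} holds with $\omega(t)=t$ for homeomorphisms, and therefore for their limits.

Let $h_n$ be homeomorphisms with $\delta_n=\sup|h_n-h|\to0$, and let $x\in\overline D$. The set $\{|h_n-x|\le\delta_n\}$ is connected, contains $h^{-1}(x)$, and lies in $\{|h-x|\le2\delta_n\}$. Thus every neighborhood of the compact set $h^{-1}(x)$ contains a connected set containing $h^{-1}(x)$. It follows that $h^{-1}(x)$ is connected.
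\end{proof}

Taking $h$ to be a homeomorphism, we see that $\diam Q\le\omega(\ell(\partial Q))$ for every cell $Q\subset Z$.

\subsection{Classical uniformization}\label{sec:classical}
Let $P$ be a closed topological disc obtained by gluing finitely many Euclidean polygons isometrically along segments of their boundaries. Then $P$ is flat away from finitely many vertices and has a natural complex structure, see \cite[Section II.4]{Cou}. Suppose that a neighborhood of $\partial P$ is a flat cylinder with $\partial P$ as one of its boundary circles.

The uniformization theorem, applied to the double of $P$, gives a conformal homeomorphism $\psi\colon\overline D\to P$, for which $\psi(0)$ may be any prescribed interior point. Away from the preimages of the vertices, $\psi$ is a diffeomorphism, up to and including the boundary. Its conformal factor $\lambda$ satisfies $\int_D\lambda^2=\Area(P)$.

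\section{Subdivisions of metric discs}\label{sec:subdivision}

In this section we prove Theorem~\ref{thm:subdivision}. All the rectifiable arcs we need are supplied by the following form of Besicovitch's inequality. It can also be derived from the lower bounds for the modulus of quadrilaterals in \cite{RR,EBPC}. We give the usual proof by distance functions, with the standard device of measuring distances along chains.

\begin{lem}\label{lem:besicovitch}
Let $Q$ be a metric disc with $\hm^2(Q)<\infty$, and divide $\partial Q$ into four consecutive arcs $A_0,B_0,A_1,B_1$. Then $Q$ contains rectifiable arcs $\sigma$ from $A_0$ to $A_1$ and $\tau$ from $B_0$ to $B_1$ such that
\[
\ell(\sigma)\,\ell(\tau)\le\tfrac{4}{\pi}\,\hm^2(Q).
\]
\end{lem}

\begin{proof}
A $\delta$-chain is a finite sequence $x_0,\dots,x_k$ in $Q$ with $d(x_{i-1},x_i)\le\delta$ for all $i$, and its length is $\sum_i d(x_{i-1},x_i)$. Let $F_1(x)$ and $F_2(x)$ be the infimal lengths of $\delta$-chains to $x$ from $A_0$ and from $B_0$, respectively. They are finite because $Q$ is connected, and
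\[
|F_j(x)-F_j(y)|\le d(x,y)\qquad\text{whenever } d(x,y)\le\delta .
\]
Thus $F=(F_1,F_2)$ is continuous and maps each set of diameter $t\le\delta$ into a square of side $t$. By the definition of $\hm^2$, the set $F(Q)$ has Lebesgue measure at most $\frac4\pi\hm^2(Q)$.

Put $a_\delta=\min_{A_1}F_1$ and $b_\delta=\min_{B_1}F_2$. By the Poincar\'e--Miranda theorem, $F(Q)$ contains $[0,a_\delta]\times[0,b_\delta]$. Hence
\[
a_\delta b_\delta\le\tfrac4\pi\,\hm^2(Q).
\]
We have $a_\delta\ge\dist(A_0,A_1)>0$ and $b_\delta\ge\dist(B_0,B_1)>0$, and neither quantity decreases as $\delta$ decreases. So they have finite limits $a$ and $b$ as $\delta\to0$, with $ab\le\frac4\pi\hm^2(Q)$.

Choose $\frac1n$-chains from $A_0$ to $A_1$ of length at most $a+\frac1n$, and join consecutive points by segments in $\ell^\infty$. This gives $(a+\frac1n)$-Lipschitz paths on $[0,1]$ that stay within distance $\frac1n$ of the compact set $Q$. By the Arzel\`a--Ascoli theorem, a subsequence converges to an $a$-Lipschitz path in $Q$ from $A_0$ to $A_1$. This path contains an arc $\sigma$ from $A_0$ to $A_1$ with $\ell(\sigma)\le a$. In the same way we find $\tau$ with $\ell(\tau)\le b$.
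\end{proof}

Let $Z$ be as in Theorem~\ref{thm:subdivision}. We first cut it into cells of small area, with no control on their diameters or perimeters.

\begin{lem}\label{lem:strips}
For every $\eta>0$ there is a subdivision of $Z$ into cells of $\hm^2$-measure at most $\eta$.
\end{lem}

\begin{proof}
Identify $Z$ with $\overline D$ by a homeomorphism, so that $\hm^2$ becomes a finite Borel measure on $\overline D$ without atoms. Two distinct lines share at most one point, so only countably many lines have positive measure. After a rotation we may assume that all vertical lines have measure zero. Hence there are $-1=t_0<t_1<\dots<t_{2m+1}=1$ such that each strip
\[
S_k=\{z\in\overline D: t_{k-1}\le\operatorname{Re}z\le t_k\}
\]
has measure at most $\eta/3$.

By Lemma~\ref{lem:besicovitch}, each of the disjoint strips $S_2,S_4,\dots,S_{2m}$ contains a rectifiable arc joining its two circular sides. A minimal subarc joining these sides is a crosscut of $Z$. It separates $-1$ from $1$, and hence the part of $\overline D$ to the left of the strip from the part to its right. Each cell of the subdivision determined by these $m$ crosscuts therefore lies in at most three consecutive strips.
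\end{proof}

Call a cell $Q$ \emph{thin} if $\ell(\partial Q)^2>2500\,\hm^2(Q)$.

\begin{lem}\label{lem:thin}
Every thin cell $Q$ has a subdivision $\cQ$ with
\[
\sum_{Q'\in\cQ}\ell(\partial Q')^2\le\tfrac78\,\ell(\partial Q)^2 .
\]
\end{lem}

\begin{proof}
Put $L=\ell(\partial Q)$ and divide $\partial Q$ into four arcs of equal length. By Lemma~\ref{lem:besicovitch}, two opposite ones are joined by an arc $\sigma\subset Q$ with
\[
\ell(\sigma)\le\bigl(\tfrac4\pi\hm^2(Q)\bigr)^{1/2}\le L/40 .
\]
The arc $\sigma$ may touch $\partial Q$ infinitely often, so we select finitely many crosscuts from it.

The endpoints of $\sigma$ divide $\partial Q$ into two open arcs $I$ and $J$, each of length at least $L/4$. Both $I\setminus\sigma$ and $J\setminus\sigma$ have $\hm^1$-measure at least $L/4-L/40>L/5$. Choose finitely many components $I_i$ of $I\setminus\sigma$ of total length at least $L/5$, and likewise finitely many components $J_j$ of $J\setminus\sigma$.

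For each pair $(i,j)$, the set $\partial Q\setminus(I_i\cup J_j)$ has two components. Each contains one endpoint of $\sigma$, and together they contain $\sigma\cap\partial Q$. A minimal subarc of $\sigma$ joining them is thus a crosscut $\sigma_{ij}$ of $Q$ that separates $I_i$ from $J_j$. Every $\sigma_{ij}$ is the closure of a component of $\sigma\setminus\partial Q$, so any two of them coincide or are disjoint except for endpoints. Let $\cQ$ be the subdivision they determine.

A cell $Q'\in\cQ$ cannot meet both an $I_i$ and a $J_j$. Hence it misses all the $I_i$ or all the $J_j$. As $\partial Q'\subset\partial Q\cup\sigma$, we obtain
\[
\ell(\partial Q')\le L-\tfrac{L}{5}+\tfrac{L}{40}=\tfrac{33}{40}L .
\]
On the other hand, $\sum_{Q'}\ell(\partial Q')\le L+2\ell(\sigma)\le\frac{21}{20}L$. The lemma follows, since $\frac{33}{40}\cdot\frac{21}{20}<\frac78$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivision}]
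Let $\cQ_0$ be given by Lemma~\ref{lem:strips} with $\eta=\eps^2/2500$. Obtain $\cQ_{k+1}$ from $\cQ_k$ by applying Lemma~\ref{lem:thin} to every thin cell and keeping the other cells. Let $s_k$ be the sum of $\ell(\partial Q)^2$ over the thin cells of $\cQ_k$. Each thin cell of $\cQ_{k+1}$ comes from subdividing a thin cell of $\cQ_k$, so $s_{k+1}\le\frac78s_k$.

Take $k$ so large that $s_k\le\eps^2$. Then the thin cells of $\cQ_k$ have perimeter at most $\eps$, and every other cell satisfies
\[
\ell(\partial Q)^2\le2500\,\hm^2(Q)\le\eps^2 .
\]
Summing over the cells shows that $\cQ_k$ has the required properties.
\end{proof}

\section{The monotone Sobolev extension theorem}\label{sec:extension}

We now prove Theorem~\ref{thm:main}. Put $Z=\overline\Omega$. Since $Z$ is compact and $\partial Z$ is rectifiable, $\hm^2(Z)=\hm^2(\Omega)<\infty$. The statement is invariant under scaling of the metric, so we assume that $\ell(\partial Z)=2\pi$.

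If $\gamma$ is constant, we extend it by a constant. Otherwise, being monotone, $\gamma$ runs once around $\partial Z$ without backtracking. Thus there is a unit speed parametrization $\alpha\colon S^1\to\partial Z$ such that
\begin{equation}\label{eq:lift}
\gamma(e^{i\theta})=\alpha(e^{ig(\theta)}),
\end{equation}
where $g\colon\R\to\R$ is continuous and non-decreasing, $g(0)=0$, and $g(\theta+2\pi)=g(\theta)+2\pi$. We first extend $\alpha$, beginning with an approximate extension. Let $\omega$ be as in Lemma~\ref{lem:limits}.

\begin{lem}\label{lem:approx}
For every $\eps\in(0,1)$ there are $h\in\cM(Z)$, a continuous map $f\colon\overline D\to\ell^\infty$ and a function $\rho\in L^2(D)$ such that:
\begin{enumerate}
\item $h|_{S^1}=\alpha$, and $\|f-h\|\le\eps+\omega(\eps)$ on $\overline D$;
\item outside a finite subset of $\overline D$, the function $\rho$ is continuous and $f$ is locally Lipschitz with pointwise Lipschitz constant at most $\rho$;
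\item $\int_D\rho^2\le K$, where $K=C(\hm^2(Z)+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cQ$ be given by Theorem~\ref{thm:subdivision}. For each $Q\in\cQ$ take a Euclidean square $T_Q$ of perimeter $\ell(\partial Q)$, and a homeomorphism $T_Q\to Q$ that preserves arc length on the boundary. Glue the squares by identifying boundary points with the same image. This gives a topological copy of $Z$. Attach to it the flat cylinder $S^1\times[0,2]$ by $(z,0)\sim\alpha(z)$. All identifications preserve arc length, so the result is a polyhedral disc $P$ as in Section~\ref{sec:classical}, and
\begin{equation}\label{eq:area}
\Area(P)=4\pi+\frac1{16}\sum_{Q\in\cQ}\ell(\partial Q)^2\le C(\hm^2(Z)+1).
\end{equation}

Let $\Pi\colon P\to Z$ be given by the chosen homeomorphisms on the squares and by $\Pi(z,t)=\alpha(z)$ on the cylinder. This map only collapses a collar, so it is a uniform limit of homeomorphisms. It is $1$-Lipschitz on the cylinder. It is $2$-Lipschitz on each $\partial T_Q$, because two boundary points of a square are joined by a boundary arc of length at most twice their distance.

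Define $F\colon P\to\ell^\infty$ to be $\Pi$ on the cylinder and a $2$-Lipschitz extension of $\Pi|_{\partial T_Q}$ on each $T_Q$. Then $F$ is $2$-Lipschitz for the length metric of $P$. Since $\diam F(T_Q)\le\ell(\partial Q)\le\eps$ and $\diam Q\le\omega(\eps)$, we have
\begin{equation}\label{eq:close}
\|F-\Pi\|\le\eps+\omega(\eps)\quad\text{on }P.
\end{equation}

Let $\psi\colon\overline D\to P$ be conformal, with conformal factor $\lambda$ and with $\psi(0)$ in the interior of a square. We claim that the diffeomorphism $\beta(z)=\psi^{-1}(z,2)$ of $S^1$ satisfies
\begin{equation}\label{eq:beta}
C_0^{-1}\le|\beta'|\le C_0
\end{equation}
for a universal constant $C_0$. Indeed, $G=-\log|\psi^{-1}|$ is positive and harmonic on $S^1\times(0,2)$ and vanishes on $S^1\times\{2\}$. By Harnack's inequality on this fixed cylinder, $m\le G\le C_0m$ on $S^1\times\{1\}$ for some $m>0$. The maximum principle gives
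\[
m(2-t)\le G(z,t)\le C_0m(2-t)\qquad\text{for }1\le t\le2 .
\]
By conformality $|\beta'(z)|=|\partial_tG(z,2)|$, and so $m\le|\beta'|\le C_0m$. The mean value of $|\beta'|$ is $1$. Hence $m\le1\le C_0m$, which proves \eqref{eq:beta}.

It follows that $R(rz)=r\beta(z)$, for $0\le r\le1$ and $z\in S^1$, defines a $C_0$-biLipschitz homeomorphism of $\overline D$. It satisfies $\psi(R(z))=(z,2)$ for $z\in S^1$. Set
\[
h=\Pi\circ\psi\circ R,\qquad f=F\circ\psi\circ R,\qquad \rho=2C_0\,\lambda\circ R .
\]
Then $h\in\cM(Z)$, and (1) follows from \eqref{eq:close}. Property (2) holds outside the preimages of the vertices of $P$. Finally, $\int_D\rho^2\le4C_0^4\Area(P)$ by a change of variables, so (3) follows from \eqref{eq:area}.
\end{proof}

We pass to the limit by the classical Courant--Lebesgue argument.

\begin{lem}\label{lem:limit}
There is $v\in\cM(Z)\cap W^{1,2}(\overline D,Z)$ with $v|_{S^1}=\alpha$ and $E_+^2(v)\le K$.
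\end{lem}

\begin{proof}
By Lemma~\ref{lem:approx} there are $h_n,f_n,\rho_n$ as in that lemma with $\eps_n=\sup\|f_n-h_n\|\to0$. We show that the maps $h_n$ are equicontinuous.

Fix $n$, a point $z\in\overline D$ and $\delta\in(0,1)$. For $0<r<1$ let $c_r$ be the circle or circular arc $\overline D\cap\partial B(z,r)$. The Cauchy--Schwarz inequality gives
\[
\int_\delta^{\sqrt\delta}\Bigl(\int_{c_r}\rho_n\Bigr)^2\,\frac{dr}{r}\le2\pi K .
\]
Hence there is $r\in(\delta,\sqrt\delta)$ such that $c_r$ avoids the finite exceptional set of $f_n$ and
\[
\diam f_n(c_r)\le\int_{c_r}\rho_n\le\Bigl(\frac{4\pi K}{|\log\delta|}\Bigr)^{1/2}.
\]
The boundary of the convex region $W=\overline D\cap\overline B(z,r)$ consists of $c_r$ and possibly an adjoining arc of $S^1$. That arc has length at most $2\pi r$, and $h_n=\alpha$ on it. By \eqref{eq:omega},
\[
\diam h_n\bigl(\overline D\cap B(z,\delta)\bigr)\le\omega\Bigl(\Bigl(\frac{4\pi K}{|\log\delta|}\Bigr)^{1/2}+2\eps_n+2\pi\sqrt\delta\Bigr).
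\]
The right-hand side is small when $\delta$ is small and $n$ is large. Since each single $h_n$ is uniformly continuous, equicontinuity follows.

After passing to a subsequence, $h_n$ converges uniformly to some $v\in\cM(Z)$ with $v|_{S^1}=\alpha$, and $\rho_n$ converges weakly in $L^2(D)$ to some $\rho$ with $\int_D\rho^2\le K$. The maps $f_n$ also converge uniformly to $v$.

Fix $x\in Z$. The function $w_n=\|f_n-x\|$ is continuous, is locally Lipschitz outside a finite set, and satisfies $|\nabla w_n|\le\rho_n$ almost everywhere. So $(w_n)$ is a bounded sequence in $W^{1,2}(D)$, and it converges uniformly to $v_x$. Thus $v_x\in W^{1,2}(D)$ and $\nabla w_n\to\nabla v_x$ weakly in $L^2$. The condition $|V|\le\varrho$ defines a closed convex, hence weakly closed, set of pairs $(V,\varrho)\in L^2(D,\R^2)\times L^2(D)$. We conclude that $|\nabla v_x|\le\rho$ almost everywhere.
\end{proof}

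\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to change the boundary values from $\alpha$ to $\gamma$, which we do by a straight line homotopy as in \cite[Lemma 3.2]{MVW}.

We first check that the function $g$ in \eqref{eq:lift} is Sobolev. Let $\rho_\gamma\in L^2(S^1)$ bound $|\nabla\gamma_x|$ for every $x$. Taking $x=\gamma(e^{ia})$ gives $d(\gamma(e^{ia}),\gamma(e^{ib}))\le\int_a^b\rho_\gamma(e^{i\theta})\,d\theta$ for $a<b$. The length of $\theta\mapsto\gamma(e^{i\theta})$ on $[a,b]$, which is $g(b)-g(a)$, is therefore bounded by the same integral. So $g$ is locally absolutely continuous. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:g}
2\pi\le\int_0^{2\pi}(g')^2\le E_+^2(\gamma).
\end{equation}

Let $v$ be as in Lemma~\ref{lem:limit}. With $t(r)=\max\{2r-1,0\}$, put
\[
H(r,\theta)=(1-t(r))\,\theta+t(r)\,g(\theta),\qquad
\Theta(re^{i\theta})=\min\{2r,1\}\,e^{iH(r,\theta)},
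\]
and define $u=v\circ\Theta$. Then $u|_{S^1}=\gamma$.

For $0<\delta<1$, replace $\min\{2r,1\}$ by $(1-\delta)\min\{2r,1\}+\delta r$ and $g(\theta)$ by $(1-\delta)g(\theta)+\delta\theta$. Both new functions are strictly increasing, so this turns $\Theta$ into a homeomorphism of $\overline D$. These homeomorphisms converge uniformly to $\Theta$ as $\delta\to0$. Hence $u\in\cM(Z)$, and $u$ is monotone by Lemma~\ref{lem:limits}.

For $|z|\le\frac12$ we have $u(z)=v(2z)$. On the annulus $\frac12\le r\le1$ we have $u=\alpha(e^{iH})$, so each $u_x$ is the composition of $H$ with a $1$-Lipschitz function. Since $|g(\theta)-\theta|\le2\pi$, it is of class $W^{1,2}$ there, with
\[
|\nabla u_x|\le|\partial_rH|+\tfrac1r|\partial_\theta H|\le4\pi+2\bigl(1+g'(\theta)\bigr).
\]
Each $u_x$ is continuous across the circle $|z|=\frac12$, and so belongs to $W^{1,2}(D)$. Thus $u\in W^{1,2}(\overline D,Z)$, and \eqref{eq:g} yields
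\[
E_+^2(u)\le K+C\int_0^{2\pi}\bigl(1+(g')^2\bigr)\le C\bigl(\hm^2(\Omega)+E_+^2(\gamma)\bigr).\qedhere
\]
\end{proof}

\end{document}
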